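\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\partial}
\newcommand{\bp}{\bar p}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\smallskip\noindent\underline{STEP #1}:}

\begin{document}

\title[Deformations of Hamiltonian and Contact algebras]{Deformations of the Hamiltonian and Contact Lie algebras of arbitrary height}
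\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the infinitesimal deformations of all the graded simple Hamiltonian and Contact Lie algebras, restricted or not, in characteristic $p\geq 5$. We also determine their miniversal deformation rings, except for the non-restricted Hamiltonian algebras in two variables. The Contact algebras are unobstructed. The Hamiltonian algebras in at least four variables have a Pfaffian obstruction and a further obstruction to quantization.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field of characteristic $p\geq 5$. The graded simple Lie algebras of Cartan type over $\F$ form four series: Witt--Jacobson, Special, Hamiltonian and Contact (see \cite{STR}). A member of a series is specified by the number $n$ of variables and by a vector of \emph{heights} $N=(N_1,\dots,N_n)$. It is restricted exactly when $N=\underline 1=(1,\dots,1)$.

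The infinitesimal deformations of a Lie algebra $L$ form the space $H^2(L,L)$. All its deformations over Artinian local $\F$-algebras are induced from a miniversal one, whose base has this tangent space (see \cite{GER}, \cite{SCH}). For the Witt--Jacobson algebras of any height, the deformations were computed by Dzhumadil'daev and Kostrikin \cite{DK}, \cite{DZ2}. The Cartan series are also the subject of the short note \cite{DZ1}, which we have not been able to consult. Viviani computed $H^2(L,L)$ for the restricted members of the four series; the Hamiltonian and Contact cases are the main theorems of \cite{VIV}. In \cite[Sec.~5]{VIVs} he asks, in the parallel setting of simple finite group schemes, for the extension to arbitrary heights and for the versal deformation spaces.

We treat both questions for the Hamiltonian Lie algebras $H(n;N)$ and the Contact Lie algebras $K(n;N)$. Recall from \cite{GER} that a derivation $D$ gives a $2$-cocycle
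$$\Sq(D)(f,g)=\sum_{k=1}^{p-1}\frac{[D^kf,D^{p-k}g]}{k!\,(p-k)!}.$$
Put $r=N_1+\dots+N_n$ and $\D=\{\de_i^{p^k}: 0<k<N_i\}$. The remaining notation is explained in Sections 2.1 and 3.1.

\begin{theo}\label{H-main}
Let $L=H(n;N)$ with $n=2m$. If $n\geq 4$, then
$$\dim H^2(L,L)=\binom{r+1}{2}+1.$$
A basis is formed by the classes of
\begin{itemize}
\item $\Sq(\de_i^{p^k})$, for $1\leq i\leq n$ and $0\leq k<N_i$;
\item $D\cup D'$, for the two-element subsets $\{D,D'\}$ of $\E=\D\cup\{\eta_1,\dots,\eta_n\}$;
\item the Moyal cocycle $\Phi$.
\end{itemize}
If $n=2$, one must omit $\eta_1\cup\eta_2$ and add the cocycles $\Theta_M$ of \eqref{Theta}, for the $p$-monomials $M$ of length $2$ or $3$. In this case
$$\dim H^2(L,L)=\binom{r+1}{2}+\binom{r-1}{2}+\binom{r}{3}.$$
\end{theo}

\begin{theo}\label{K-main}
Let $L=K(n;N)$ with $n=2m+1\geq 3$. Then
$$\dim H^2(L,L)=r+(n+1)(r-n).$$
A basis is formed by the classes of $\Sq(\ad 1)$, of $\Sq(\ad x_i)$ for $i\leq 2m$, and of $\Sq(D)$, $\de_n\cup D$ and $\eta_i\cup D$ for $D\in\D$ and $1\leq i\leq n$.
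\end{theo}

\begin{theo}\label{V-main}
Let $R$ be the miniversal deformation ring of $L$, and put $\bp=(p-1)/2$.
\begin{itemize}
\item[(a)] If $L=K(n;N)$ or $L=H(2;\underline 1)$, then $R$ is a power series ring.
\item[(b)] Let $L=H(n;N)$ with $n\geq 4$. Let $b=(b_{ij})$ be a generic skew $n\times n$ matrix, and put $d=\binom{r+1}{2}-\binom n2$. Then
$$R\cong\begin{cases}
\F[[t_1,\dots,t_d,u,b_{ij}]]\big/\big(\Pf(b),\ u^{\bp}b_{ij}: i<j\big)&\text{if }N=\underline 1,\\[2pt]
\F[[t_1,\dots,t_d,u,b_{ij}]]\big/\big(\Pf(b),\ u^{\bp}\big)&\text{if }N\neq\underline 1.
\end{cases}$$
\item[(c)] If $L=H(2;N)$ with $N\neq\underline 1$, then $R$ is not a power series ring.
\end{itemize}
\end{theo}

For $N=\underline 1$, Theorems \ref{H-main} and \ref{K-main} are the two theorems of \cite{VIV}, on which our proofs do not depend. Theorem \ref{V-main} goes further also in that case. For instance, the miniversal base of $H(n;\underline 1)$, $n\geq4$, is non-reduced and has two irreducible components, of dimensions $\binom{n+1}2-1$ and $n+1$. We do not determine the ring in case (c), and we do not treat $p=2,3$.

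As in \cite{VIV}, we reduce to the subalgebra $L_{\geq0}$ by the version of Shapiro's lemma due to Farnsteiner and Strade \cite{FS}. We compute the cohomology of $L_{\geq 0}$ by means of pairs of commuting elements, and the Contact case relies on the Hamiltonian one. The miniversal families are constructed in the manner of Fedosov \cite{FED}, with a trace modelled on the formula of Feigin, Felder and Shoikhet \cite{FFS}. The matrix $b$ plays the role of the de Rham class of the symplectic form. This class also appears in Skryabin's classification of such forms \cite{SKR}, and as the obstruction to a restricted Poisson structure in \cite{BK}.

\section{Hamiltonian algebra}

\subsection{Definition and basic properties}

Put $q_i=p^{N_i}$ and $\tau=(q_1-1,\dots,q_n-1)$. The divided power algebra $A=A(n;N)$ has a basis of monomials $x^{(a)}$, $0\leq a_i<q_i$, with $x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$ and $\de_ix^{(a)}=x^{(a-\ep_i)}$. We write $x^\tau$ for the top monomial, $\int f$ for its coefficient in $f$, and $f(0)$ for the constant term.

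The letters $\rho,\rho'$ denote powers of $p$, possibly $1$. Congruences between integers are modulo $p$. The $r$ monomials $x_i^{(\rho)}$, $\rho<q_i$, are called \emph{primitive}; $A$ is the $p$-truncated polynomial ring on them. The \emph{length} of a monomial is its number of primitive factors. A \emph{$p$-monomial} is a monomial whose exponents are all divisible by $p$. For linear maps $\alpha,\beta$ with values in $A$ we put
$$(\alpha\cup\beta)(f,g)=\alpha(f)\beta(g)-\alpha(g)\beta(f).$$

Let $n=2m$. Put $i'=i+m$ and $\sigma(i)=1$ for $i\leq m$, and $i'=i-m$ and $\sigma(i)=-1$ for $i>m$. The Poisson bracket $\{\,,\}$ on $A$ is $\pi=\sum_i\sigma(i)\de_i\otimes\de_{i'}$ followed by multiplication, and $\Phi$ is $\pi^3$ followed by multiplication. The Hamiltonian algebra is
$$L=H(n;N)=\{f\in A:\textstyle\int f=0\}/\F.$$
It is central simple, with invariant form $\int fg$. The following are derivations of the bracket:
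$$\eta_i=\{x_i^{(q_i)},-\}=\sigma(i)x_i^{(q_i-1)}\de_{i'},\qquad \delta=2-\sum_{i=1}^{2m}x_i\de_i.$$
Since $L$ is perfect, there is an exact sequence
\begin{equation}\label{seq}
0\to H^2(L,L)\to H^2(L,A/\F)\xrightarrow{\ \int\ }H^2(L,\F).
\end{equation}
The cocycles of Theorem \ref{H-main} take values in $A$, and their classes are understood through \eqref{seq}.

\begin{pro}\label{der}
The classes of $\E$, $\ad x^\tau$ and $\delta$ form a basis of $H^1(L,L)$. Put $\Omega_D(f,g)=\int D(f)g$ and $\Sigma(f,g)=\{f,g\}(0)$. Then $H^2(L,\F)$ has a basis formed by $\Sigma$, the $\Omega_D$ with $D\in\E$ and, if $p\mid n+4$, by $\Omega_\delta$.
\end{pro}
\begin{proof}
The first assertion is \cite[Thm.~7.1.2]{STR}. The invariant form identifies $2$-cocycles with skew derivations, and $\Sigma=\Omega_{\ad x^\tau}$. The elements of $\E$ are skew, while $\Omega_\delta(f,g)+\Omega_\delta(g,f)=(n+4)\int fg$.
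\end{proof}

Let $\g=L_{\geq0}$ be the span of the monomials of degree at least $2$ other than $x^\tau$. Let $\h\subset\g$ be the span of the non-primitive ones, and $\spp\subset\h$ the span of the quadratic ones. For a cochain $\varphi$ on $L$ with values in $A$, let $\overline\varphi$ be the constant term of its restriction to $L_{\geq 0}$.

The \emph{weight} of a homogeneous multilinear map is the sum of the multidegrees of its arguments minus that of its value. It is taken in the quotient of $\mathbb Z^n$ in which all the $\ep_i+\ep_{i'}$ are identified with one element $\varpi$. The \emph{degree} of a weight is the sum of its coordinates. The differential raises weights by $\varpi$. A weight $w$ is \emph{balanced} if $w_i\equiv w_{i'}$ for all $i$. The torus spanned by the $x_ix_{i'}$ acts trivially on cohomology, so only cochains of balanced weight have to be considered.

The next lemma is a form of the results of \cite{FS}. It applies equally to the Contact algebra of Section 3.1. We denote by $\F_\chi$ the quotient of $A$ by its maximal ideal, as an $L_{\geq0}$-module. It is trivial in the Hamiltonian case.

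\begin{lem}\label{shapiro}
For $j=0,1,2$, let $\mathcal B_j\subset Z^j(L,A)$ be such that the $\overline\varphi$, $\varphi\in\mathcal B_j$, form a basis of $H^j(L_{\geq0},\F_\chi)$. Then $H^2(L,A)$ has a basis formed by $\mathcal B_2$, the $\eta_i\cup\varphi$ with $\varphi\in\mathcal B_1$, and the $(\eta_i\cup\eta_j)\varphi$ with $i<j$ and $\varphi\in\mathcal B_0$.
\end{lem}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the algebra $\widehat A$ of all divided power series is the $L$-module coinduced from $\F_\chi$. The operators $\de_i^{q_i}$ commute with $L$, and their Koszul complex $\widehat A\otimes\Lambda(dz_1,\dots,dz_n)$ resolves $A$. We get a spectral sequence
$$E_1^{a,j}=\Lambda^a(dz)\otimes H^j(L_{\geq0},\F_\chi)\Rightarrow H^{a+j}(L,A).$$
For the action of $L$ on functions, $\eta_i$ is the coboundary of $x_i^{(q_i)}$, whose Koszul differential is $dz_i$. So the cup product with $\eta_i$ induces multiplication by $\pm dz_i$. Therefore all terms with $j\leq2$ consist of permanent cycles, represented by the indicated products.
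\end{proof}

\subsection{Proof of the Main Theorem \ref{H-main}}

We assume Proposition \ref{H-g}, which is proved in the next subsection. For $n=2$ it involves certain $2$-cocycles $\theta_M$ on $\g$, and we put
\begin{equation}\label{Theta}
\Theta_M(f,g)=\sum_{x^{(a)},\,x^{(b)}\in\g}\theta_M(x^{(a)},x^{(b)})\,\de^af\,\de^bg .
\end{equation}
This cochain commutes with the $\de_i$ and vanishes when an argument is linear. The same is then true of its coboundary, whose constant term vanishes on $\g$. Hence $\Theta_M$ is a cocycle, and $\overline\Theta_M=\theta_M$.

\begin{proof}[Proof of Theorem \ref{H-main}]
Lemma \ref{shapiro} and Proposition \ref{H-g} give a basis of $H^2(L,A)$. The cocycle $\Sigma$ is a coboundary in $A$: use $\delta$ on the functions without constant term. So the kernel of $H^2(L,\F)\to H^2(L,A)$ is $\F\Sigma$. The cokernel has a basis formed by the $\Sq(\de_i^\rho)$, all the $D\cup D'$, $\Phi$ and, if $n=2$, the $\Theta_M$ with $M$ of length $1$, $2$ or $3$.

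\step{I} We compute the map $\int$ of \eqref{seq} on this cokernel.

It kills $\Sq(\de_i^\rho)$ and $\Phi$, and $\int D\cup D'=\Omega_{[D,D']}$. The only non-zero commutators in $\E$ are
$$[\de_i^\rho,\eta_i]=\ad x_i^{(q_i-\rho)},\qquad [\eta_i,\eta_{i'}]=\pm\ad\big(x_i^{(q_i-1)}x_{i'}^{(q_{i'}-1)}\big).$$
These are inner, except that for $n=2$ we get $\int\eta_1\cup\eta_2=\pm\Sigma$.

Let $n=2$. For $M=x_i^{(\rho)}$, formula \eqref{theta} gives $\theta_M(x_i^{(a)},x_i^{(\rho-a)})=-2(-1)^a$. Summing over $2\leq a\leq\rho-2$ and integrating by parts, we get $\int\Theta_M=-6\,\Omega_{\de_i^\rho}$. For longer $M$, the weight of $\int\Theta_M$ does not occur in $H^2(L,\F)$.

Thus the kernel of $\int$ on the cokernel has the basis stated in the theorem. It remains to prove that $H^2(L,A)\to H^2(L,A/\F)$ is onto, that is,
$$\mathcal K:=\ker\big(H^3(L,\F)\to H^3(L,A)\big)=0.$$

\step{II} The invariant form gives maps $\flat:H^{k+1}(L,\F)\to H^k(L,L)$, which lower weights by $\tau$. For $k=2$ the kernel is spanned by $\Xi(f,g,h)=\int\{f,g\}h$.

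Indeed, a class in the kernel can be represented by $c(\{f,g\},h)-c(f,\{g,h\})+c(g,\{f,h\})$ with $c$ a symmetric form. This expression is alternating only if $c$ is invariant.

If $p\nmid n+4$, then $\Xi$ is a multiple of the coboundary of the skew part of $\Omega_\delta$. If $p\mid n+4$, then $\Xi$ is not a coboundary on $\g$. Otherwise the sum of $\int fg$ and a skew form would satisfy \eqref{df} below, contradicting Proposition \ref{H-g}(c). Every class of $\mathcal K$ restricts to zero on $\g$. Hence $\flat$ is injective on $\mathcal K$.

\step{III} $\mathcal K=0$.

Suppose that $\theta\in\mathcal K$ is non-zero and homogeneous of minimal degree. The connecting map $H^2(L,A/\F)\to\mathcal K$ sends $\theta^\flat$ to a class of smaller degree, hence to zero. So $\theta^\flat$ is the image of a homogeneous $\varphi\in H^2(L,A)$.

Put $V=L/\g$ and consider the spectral sequence $H^b(\g,\Lambda^aV^*)\Rightarrow H^{a+b}(L,\F)$ of \cite{HS}. We claim that $\overline\varphi$ is a permanent cycle.
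\begin{itemize}
\item The class $d_1\overline\varphi$ is given by the linear part of $\varphi|_\g$, that is, by $\theta(f,g,\de_jx^\tau)$. It vanishes because $\theta|_\g$ is a coboundary and $\de_jx^\tau\in\g$.
\item A balanced $1$-cocycle $\g\to\Lambda^2V^*$ vanishes on the $x_i^{(3)}$ and $x_i^{(\rho+1)}$. By Lemma \ref{gen} it is determined by its values on $\spp$ and on the primitive monomials. So $d_2\overline\varphi\neq0$ would force $\overline\varphi$ to have degree $2$ or weight $\rho\ep_i$ with $1<\rho<q_i$. By Proposition \ref{H-g}, $\varphi$ would be a non-zero multiple of a $\Theta_M$ with $M$ primitive. This is excluded by Step I.
\item The target of $d_3$ is zero, since $\Lambda^3V^*$ has no balanced weight.
\end{itemize}
So after subtracting a class of $H^2(L,\F)$ we have $\overline\varphi=0$. Then $\varphi$ is a combination of the $\eta_i\cup D$ with $D\in\E$.

Let $\iota$ and $\mathcal L$ be the contraction and the Lie derivative with respect to $x_{i'}$, and put $\kappa_i=\iota\mathcal L^{q_i-1}$. Since $\mathcal L^{q_i}=0$, this operator acts on the cohomology with coefficients in $\F$, $A$, $A/\F$ and $L$, compatibly with the natural maps and with $\flat$. Hence $\kappa_i\theta\in\F\Sigma$, and $\kappa_i\varphi=0$ in $H^1(L,A/\F)=H^1(L,L)/\F\ad x^\tau$. On the other hand $\kappa_i(\eta_i\cup D)=\pm D$ for $D\neq\eta_i$, and $\kappa_i$ kills the products not involving $\eta_i$. So $\varphi=0$, and Step II gives $\theta=0$.
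\end{proof}

\subsection{Computation of $H^2(\g,\F)$}

A bilinear form $\psi$ on $\h\times\g$ is a \emph{derivation form} if
\begin{equation}\label{df}
\psi(\{a,b\},g)=\psi(a,\{b,g\})-\psi(b,\{a,g\})\qquad(a,b\in\h,\ g\in\g).
\end{equation}
Examples are the $2$-cocycles of $\g$, the form $\Omega_\delta$, and the \emph{inner} forms $\lambda(\{a,g\})$. The \emph{radical} $\{a:\psi(a,-)=0\}$ is a subalgebra, and $\psi$ is invariant under it. We constantly use the rule
\begin{equation}\label{C}
\psi(a,\{b,g\})=\psi(b,\{a,g\})\qquad\text{if }\{a,b\}=0.
\end{equation}

A \emph{plane} is a pair of conjugate variables. When working with an index $i$ we write $x=x_i$, $y=\sigma(i)x_{i'}$, $q=q_i$ and $q'=q_{i'}$. We write $w$ for a monomial in the other variables, $w^\tau$ for the top such monomial, and $z,\bar z$ for a second plane, with $\{z,\bar z\}=1$. The following elements are identified with the operators that they induce:
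\begin{gather*}
E=x^{(2)}=x\de_y,\qquad F=y^{(2)}=-y\de_x,\qquad Z=z^{(2)}=z\de_{\bar z},\\
X=xz=z\de_y+x\de_{\bar z},\qquad Y=yz=-z\de_x+y\de_{\bar z}.
\end{gather*}
A monomial is in the image of $E$ exactly when its $x$-exponent is prime to $p$ and its $y$-exponent is less than $q'-1$.

The \emph{test values} of a derivation form are
\begin{gather*}
\mathsf S_{i,\rho}=\psi(x^{(\rho+1)},x^{((p-1)\rho)}y),\qquad
\mathsf O_{i,1}=\psi(x^{(2)},x^{(q-2)}w^\tau),\\
\mathsf O_{i,\rho}=\psi(x^{(\rho+1)},\de_xx^\tau)\ \ (\rho>1),\qquad
\mathsf M=\psi(x_1^{(3)},x_{1'}^{(3)}),\qquad \mathsf N=\psi(x_1^{(3)},\de_1^3x^\tau).
\end{gather*}
The two arguments of each $\mathsf S$ and each $\mathsf O$ commute, so these values vanish on inner forms.

\begin{pro}\label{H-g}
\begin{itemize}
\item[(a)] The $\overline D$ with $D\in\D$ form a basis of $H^1(\g,\F)$.
\item[(b)] The space $H^2(\g,\F)$ has a basis formed by the $\overline{\Sq(\de_i^\rho)}$, by $\overline\Phi$, by the $\overline{D\cup D'}$ with $\{D,D'\}\subset\D$, by the $\Omega_D$ with $D\in\E$, by $\Omega_\delta$ if $p\mid n+4$ and, if $n=2$, by the $\theta_M$ for the $p$-monomials $M$ of length $1$, $2$ or $3$.
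\item[(c)] If $p\mid n+4$, every balanced derivation form is skew on $\h\times\h$.
\end{itemize}
\end{pro}
\begin{proof}
Part (a) follows from Lemma \ref{gen} below.

The test pairs have distinct weights. Each of the forms
\begin{equation}\label{list}
\overline{\Sq(\de_i^\rho)},\quad \Omega_{\eta_{i'}},\quad\Omega_{\de_i^\rho}\ (\rho>1),\quad\overline\Phi,\quad\Omega_\delta
\end{equation}
has exactly one non-zero test value, namely $\mathsf S_{i,\rho}$, $\mathsf O_{i,1}$, $\mathsf O_{i,\rho}$, $\mathsf M$, $\mathsf N$ respectively. Except for $\overline{\Sq(\de_i)}$ and $\Omega_{\eta_{i'}}$, they have $\spp$ in their radical. By Lemmas \ref{sp} and \ref{rel}, every balanced derivation form is an inner form plus a combination of \eqref{list}. The only exception is for $n=2$ and weights $\equiv(0,0)$, which are handled by Lemma \ref{two}. This proves (c).

For a skew form, $\Omega_\delta$ can occur only if $p\mid n+4$. A $2$-cocycle vanishing on $\h\times\g$ is a combination of the $\overline{D\cup D'}$. So the classes in (b) span.

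Suppose that a combination of them equals $\lambda(\{f,g\})$. By Lemma \ref{two} and the tests $\mathsf S$ and $\mathsf O$, it involves only $\overline\Phi$, $\Omega_\delta$ and the $\overline{D\cup D'}$. So $\lambda$ kills $\{\spp,\g\}$. Using $E$, $F$ and $X$, we see that $\lambda$ is supported on $p$-monomials. It then kills all brackets with cubic elements, whence $\mathsf M=\mathsf N=0$. Finally $\lambda$ kills $[\h,\h]=[\g,\g]$, and the combination is trivial.
\end{proof}

The rest of this section contains the lemmas just used.

\begin{lem}\label{gen}
A monomial of $\h$ of degree $d$ lies in the subalgebra generated by $\spp$ and the elements $x_i^{(3)}$, $x_i^{(\rho+1)}$ of degree at most $d$. Moreover $\h=[\h,\h]=[\g,\g]$.
\end{lem}
\begin{proof}
The $\overline D$, $D\in\D$, are characters of $\g$ with common kernel $\h$. So the second assertion follows from the first, which we prove by induction on $d\geq3$.

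Suppose first that in some plane the monomial $M$ has $x$-exponent at least $2$ and $y$-exponent less than $q'-1$. Then $M$ is divisible by $x^{(a)}$ with $a=2$ or $a=\rho>1$, and it is proportional to $\{x^{(a+1)},M'\}$ for a monomial $M'$. This $M'$ is in $\h$ unless $M=x^{(a)}y^{(\rho'-1)}$ with $\rho'>1$. In that case $M$ is proportional to $\{y^{(3)},x^{(a+1)}y^{(\rho'-3)}\}$.

Otherwise, in each plane the two exponents are both top or both at most $1$, and the latter occurs in some plane. If they are $(1,1)$, then $M=-F(x^{(2)}w)$. The cases $(1,0)$ and $(0,0)$ follow in this order from $X(yM/z)=M+xy\de_{\bar z}(M/z)$, where $z$ divides $M$.
\end{proof}

\begin{lem}\label{comm}
Let $\psi$ be a derivation form, $f=x^{(\rho+1)}$ and $G=x^{(e)}y^{(k)}w$, with $1\leq k\leq q'-2$ and $x^{(\rho)}x^{(e)}=0$. Then $\psi(f,G)=0$ unless $G=x^{((p-1)\rho)}y$.
\end{lem}
\begin{proof}
Put $b=(p-1)\rho$. If $e\neq b$, then $x^{(e)}$ has a primitive factor $x^{(\rho')}$ with $\rho'\neq\rho$. So $G=\{x^{(\rho'+1)},G'\}$ with $\{f,G'\}=0$, and \eqref{C} applies.

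Let $e=b$ and $k\geq2$. The element $W=x^{(b)}y$ commutes with $f$ and with $f_1=x^{(\rho+2)}$. For $g=y^{(k)}w$ we have
$$\{f,xg\}=(\rho+1)\{f_1,g\},\qquad\{W,xg\}=(bk-1)G,\qquad\{W,g\}=kx^{(b-1)}g.$$
Applying \eqref{C} to the pairs $(f,W)$, $(f_1,W)$ and $(f_1,E)$, we get
$$(bk-1)\psi(f,G)=(\rho+1)k\,\psi(f_1,x^{(b-1)}g)=\frac{(\rho+1)k}{b-1}\,\psi(E,x^{(p\rho-1)}g).$$
For $\rho>1$ the right side vanishes by the first case. For $\rho=1$ the equation reads $(-k-1)\psi(f,G)=-k\psi(f,G)$. In both cases $\psi(f,G)=0$.

Finally let $e=b$, $k=1$, and let $v$ be a primitive factor of $w$. Then
$$\{xv,x^{(b)}y^{(2)}w/v\}=G+x\,x^{(b)}y^{(2)}\{v,w/v\}.$$
Both entries of the bracket commute with $f$, and the last term has been treated above.
\end{proof}

\begin{lem}\label{sp}
Let $\psi$ be a derivation form of balanced weight with all $\mathsf S_{i,1}=\mathsf O_{i,1}=0$. If $n=2$, assume that the weight is $\not\equiv(0,0)$. Then, after subtracting an inner form, $\spp$ lies in the radical.
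\end{lem}
\begin{proof}
Call a monomial in one plane \emph{low} if it is a $p$-monomial. The $\mathfrak{sl}_2$-invariant functionals in that plane are those supported on the low monomials and the top one. Let $\s\subset\spp$ be the sum of the $m$ copies of $\mathfrak{sl}_2$. The $\spp$-module $\g^*$ is a direct summand of $A^*$. By the K\"unneth formula, we may assume that $\psi|_{\s\times\g}$ is a sum of products of a cocycle in one plane and invariant functionals in the others.

\step{I} A cocycle in one plane, of weight $(l,k)$ with $l\equiv k$, is determined by
$$\alpha=\psi(E,x^{(l-2)}y^{(k)}),\qquad\beta=\psi(F,x^{(l)}y^{(k-2)}).$$
The coboundary of the functional dual to $x^{(l-1)}y^{(k-1)}$ has $(\alpha,\beta)=(l-1,1-k)$.

If $l\not\equiv0,1$, the invariant functional $\psi(xy,-)$ vanishes on $x^{(l-1)}y^{(k-1)}$. This gives $\alpha+\beta=0$, so the cocycle is a coboundary. If $l\equiv1$, it does not occur in $\psi$, by Lemma \ref{comm} and the hypothesis.

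Let $l\equiv0$. The difference $l-k$ is fixed by the weight of $\psi$, and we name the variables so that $l\geq k$. Subtracting a coboundary, we obtain $\beta=0$, and also $\alpha=0$ unless
\begin{equation}\label{range}
0<l<q,\ k<q',\qquad\text{or}\qquad(l,k)=(q,0).
\end{equation}
This finishes the proof for $n=2$.

\step{II} For $n\geq4$, the subalgebra $\s$ is now in the radical.

Suppose that $\psi(E,G)\neq0$. Then $G=x^{(l-2)}y^{(k)}w$, where $l\equiv k\equiv0$ satisfy \eqref{range} and $w$ is low or top in each plane. Name the variables of a second plane so that $Z$, like $F$, is in the radical. By \eqref{C}, $\psi(Y,-)$ kills the images of $F$ and $Z$. We have $\{E,Y\}=X$, $\{E,X\}=0$ and $\{X,Y\}=2Z$.

If $w$ is low in the second plane, put $g=x^{(l-3)}y^{(k)}\bar zw$. Then
$$-2\psi(E,G)=\psi(E,Xg)=\psi(X,Eg)=\psi(E,YEg)-\psi(Y,E^2g).$$
The element $YEg$ lies outside the support of $\psi(E,-)$. The element $E^2g$ is zero if $k=0$, and lies in the image of $F$ if $k>0$, since then $l<q$. This is a contradiction, so $w=w^\tau$.

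If $l<q$, put $g=x^{(l)}y^{(k)}\de_z^2w^\tau$. Then
$$0=2\psi(Z,g)=\psi(E,Y^2g)-\psi(Y,EYg+Xg).$$
The first term is $2\psi(E,G)$. The element $EYg+Xg$ is a combination of $x^{(l)}y^{(k-1)}\de_zw^\tau$ and $x^{(l+1)}y^{(k)}\de_z^2\de_{\bar z}w^\tau$, which lie in the images of $F$ and $Z$. This is again a contradiction. So $(l,k)=(q,0)$, which is excluded by $\mathsf O_{i,1}=0$.

\step{III} It remains to treat the elements $x_ix_j$ with $i<j\leq m$.

Call a monomial \emph{pure} if it is low or top in each plane. The functional $\psi(X,-)$ kills the images of $E$ and $F^2$, and likewise in the second plane. So its support consists of pure monomials modified in the first plane, by a factor $y$ if it is low and by $\de_x$ if it is top, and modified similarly in the second plane.

We have $\psi(Y,g)=\psi(X,Fg)$, so $\{X,Y\}=2Z$ gives $\psi(X,(Y-FX)g)=0$. Take $g=\bar z^{(2)}M$ with $M$ pure and low in both planes, or $g=\de_z^2M$ with $M$ pure and top in both. We get $2\psi(X,y\bar zM)=0$ and $4\psi(X,\de_x\de_zM)=0$ respectively. Consequently
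$$\psi(x_ix_j,g)=\lambda_{ij}(\{x_ix_j,g\}),$$
where $\lambda_{ij}$ is supported on the pure monomials that have different types in the planes $i$ and $j$.

Let $M$ be pure, top in the planes $i,k$ and low in the planes $j,l$; we allow $i=k$ or $j=l$. Rule \eqref{C} for $x_ix_j$, $x_kx_l$ and $g=x_{j'}x_{l'}\de_i\de_kM$ gives $\lambda_{ij}(M)=\lambda_{kl}(M)$. So the $\lambda_{ij}$ come from one functional $\lambda$ supported on pure monomials. Its inner form agrees with $\psi$ on $\s$ and on the $x_ix_j$, and these generate $\spp$.
\end{proof}

\begin{lem}\label{rel}
Let $\psi$ be a derivation form with $\spp$ in its radical. If $\mathsf M=\mathsf N=0$ and $\mathsf S_{i,\rho}=\mathsf O_{i,\rho}=0$ for all $i$ and all $\rho>1$, then $\psi$ is inner.
\end{lem}
\begin{proof}
Let $f=x^{(a)}$ with $a=3$ or $a=\rho+1$, $\rho>1$, and suppose that $\psi(f,G)\neq0$ for $G=x^{(e)}y^{(k)}w$. Invariance under the torus, under $E$ and under the other copies of $\mathfrak{sl}_2$ shows that $k\equiv e+a$, that $e\equiv0$ or $k=q'-1$, and that $w$ is pure.

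The functional $\psi(f,-)$ also kills the image of $X$. If $e\equiv0$, the element $X(x^{(e)}y^{(k+1)}\de_zw)$ shows that $w$ has no top plane. If $k=q'-1$, the element $X(x^{(e-1)}y^{(k)}\bar zw)$ shows that it has no low plane. So, with $u$ a $p$-monomial, the only possibilities are
\begin{equation}\label{supp}
G=y^{(3)}u\ \ (a=3),\qquad G=yu\ \ (a=\rho+1),\qquad G=x^{(e)}y^{(q'-1)}w^\tau.
\end{equation}

\step{I} The cubic elements are in the radical.

If $x_j^{(\rho)}$ divides $u$ and $j\neq i'$, write $y^{(3)}u=\{x_j^{(\rho+1)},G'\}$. Then
$$\psi(x^{(3)},y^{(3)}u)=\psi(x_j^{(\rho+1)},x^{(2)}\de_yG')=0$$
by \eqref{supp}. Invariance under $F^3$ gives $\psi(x^{(3)},y^{(3)}u)=\pm\psi(y^{(3)},x^{(3)}u)$, so the case $j=i'$ follows by symmetry. Thus $u=1$. In the last case of \eqref{supp}, the relation $F^4x^{(3)}=0$ forces $e=q-4$. So $\mathsf M=\mathsf N=0$ puts $x_1^{(3)}$ in the radical, and this element generates the $\spp$-module of cubics.

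\step{II} We can assume that all the values $\psi(x^{(\rho+1)},yu)$ vanish.

If $x^{(\rho)}u=0$, this follows from Lemma \ref{comm} and the hypothesis. Otherwise $M=x^{(\rho)}u$ is a non-primitive $p$-monomial, up to a scalar, and we put $\lambda_{i,\rho}(M)=\psi(x^{(\rho+1)},yu)$. We claim that this number does not depend on the chosen primitive factor of $M$.

The equality $\lambda_{i,\rho}(M)=\lambda_{j,\rho'}(M)$ follows from \eqref{C} if $j\neq i'$. For $j=i'$, put $P=\{x^{(\rho+1)},y^{(\rho'+1)}\}=x^{(\rho)}y^{(\rho')}$ and $M=Pv$. By \eqref{df}, the difference of the two numbers is $\pm\psi(P,xyv)$. If $v\neq1$ this vanishes, because $2xyv=\{x^2y,yv\}$ and $\{x^2y,P\}=0$. If $v=1$, then $\psi(P,xy)=-\psi(EP,y^{(2)})$. This vanishes because $EP$ is proportional to $\{y^{(3)},x^{(\rho+2)}y^{(\rho'-3)}\}$.

We obtain a functional $\lambda$ supported on $p$-monomials, and we subtract its inner form. The quadratic and cubic elements stay in the radical.

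\step{III} Each $f=x^{(\rho+1)}$ is in the radical.

We use induction on $\rho>1$. The element $F^2f$ is proportional to $\{x^{(3)},x^{(\rho-3)}y^{(3)}\}$, so it is in the radical by Lemma \ref{gen}. Hence $\psi(f,-)$ kills the image of $F^2$. In \eqref{supp} this leaves only $G=\de_xx^\tau$, and $\mathsf O_{i,\rho}=0$. Lemma \ref{gen} now gives $\psi=0$.
\end{proof}

Let $n=2$ and let $M=x^{(l)}y^{(k)}\neq1$ be a $p$-monomial, with the variables named so that $l\geq k$. Let $\mu$ and $\lambda$ be the functionals dual to $M$ and to $x^{(l-1)}y^{(k)}$, so that $\mu=\lambda\de_x$. Let $f_j$ denote the part of $f$ of length $j$. We define
\begin{equation}\label{theta}
\theta_M(f,g)=\lambda(g\,\de_xf-f\,\de_xg)-\mu(f_2g_1-f_1g_2).
\end{equation}

\begin{lem}\label{two}
Let $n=2$. In the weights $\equiv(0,0)$, the quotient of $H^2(\g,\F)$ by the span of the $\overline{D\cup D'}$ has a basis formed by $\Omega_{\eta_1}$, $\Omega_{\eta_2}$ and the $\theta_M$ with $M$ of length $1$, $2$ or $3$.
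\end{lem}
\begin{proof}
By Lemma \ref{rel}, this quotient embeds in $H^1(\mathfrak{sl}_2,\g^*)$. By Step I of Lemma \ref{sp}, it has dimension at most one in each weight \eqref{range}, and is zero in the other weights with $l\geq k$. The weight $(q,0)$ is that of $\Omega_{\eta_{i'}}$. Consider the weight of a $p$-monomial $M$.

Put $\psi_0(f,g)=\lambda(g\de_xf)$. In two variables the cyclic sum of $\{a,b\}\de_xg$ vanishes. Hence
\begin{equation}\label{defect}
\psi_0(\{a,b\},g)-\psi_0(a,\{b,g\})+\psi_0(b,\{a,g\})=\mu(\{a,b\}g).
\end{equation}
For the same reason, the cyclic sum of $\theta_M(\{a,b\},g)$ equals the cyclic sum of $\mu(\{a,b\}g-\{a,b\}_2g_1)$. Since $\{a,b\}\in\h$, this is zero if $M$ has length at most $3$. So $\theta_M$ is then a cocycle. It has $(\alpha,\beta)=(-2,0)$, so its class is non-zero.

Now let $M=M_1M_2$ with both factors of length at least $2$, and suppose that a non-zero class of this weight exists. Represent it by a cocycle $\psi$ that agrees with $\psi_0$ on $E$ and $F$. Both forms satisfy \eqref{C}. For $a=3$ or $a=\rho+1$, the monomial $x^{(l-a)}y^{(k)}$ is in the image of $E$, and $x^{(l)}y^{(k-a)}$ is in the image of $F$. So $\gamma=\psi_0-\psi$ vanishes on the generators of $\h$, and it satisfies \eqref{defect}.

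Let $J=xA+yA$, so that $\mu(J)=0$. By \eqref{defect}, $\gamma$ is invariant under $E$, $F$, $x^{(3)}$ and $y^{(3)}$. We claim that $\gamma(f,-)=0$ for every monomial $f\in J\cap\h$, and we argue by induction on the degree. We may assume that the exponents of $f$ are at most $l$ and $k$. Let $c,d\in[0,p-1]$ be their residues.
\begin{itemize}
\item If $c\geq2$ or $d\geq2$, and $f$ is not quadratic, then $f$ is the bracket of $x^{(3)}$ or $y^{(3)}$ with an element of $J\cap\h$ of smaller degree.
\item If $(c,d)=(1,1)$, then $f$ is the image under $E$ of a monomial with residues $(0,2)$.
\item If $(c,d)=(0,1)$, the monomial paired with $f$ is in the image of $F$, and $Ff$ is zero or has residues $(p-1,2)$. The case $(1,0)$ is symmetric.
\end{itemize}
This proves the claim.

Write $M_j=\{a_j,b_j\}$ with $a_j$ of the form $x_i^{(\rho+1)}$ and $b_j\in J\cap\h$. Formula \eqref{defect} for $(a_1,b_1,M_2)$ gives $\gamma(M_1,M_2)=1$. Since $\{a_2,M_1\}\in J$, the same formula for $(a_2,M_1,b_2)$ gives $\gamma(M_1,M_2)=0$. This is a contradiction.
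\end{proof}

\section{Contact algebra}

\subsection{Definition and basic properties}

Let $n=2m+1$ and $t=x_n$. In this section $A$, $\g$, $\h$, $x^\tau$ and $\delta$ refer to the first $2m$ variables, while $\D$ and $\int$ refer to $A_K=A(n;N)$. The contact bracket on $A_K$ is
$$[f,g]=\{f,g\}+\delta f\cdot\de_tg-\delta g\cdot\de_tf=X_f(g)-2g\,\de_tf,$$
where $X_f$ is a vector field. Integration by parts gives
\begin{equation}\label{Kint}
\int[f,g]=-(2m+4)\int g\,\de_tf.
\end{equation}
The Contact algebra $L=K(n;N)$ is the derived algebra of $A_K$. It equals $\ker\int$ if $p\mid m+2$, and $A_K$ otherwise (see \cite{STR}). It is graded by $\deg t^{(e)}x^{(a)}=2e+|a|-2$.

The elements of $\D$ are derivations of the bracket. The maps $\de_t$ and $\eta_i:f\mapsto X_f(x_i^{(q_i)})$ are $1$-cocycles for the action of $L$ on functions through the fields $X_f$. So $\de_t\cup D$ and $\eta_i\cup D$ belong to $Z^2(L,A_K)$.

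The subalgebra $L_{\geq0}$ acts on $\F_\chi$ through $\chi(f)=-2\de_tf(0)$. We put $\kk=\ker\chi$, and we let $\kk_e$ be its part of degree at most $e$ in $t$. We will use the identity
\begin{equation}\label{top}
2t^{(e)}G=2[z^{(3)},t^{(e+1)}\de_z^3G]+3[z^{(2)},t^{(e+1)}\de_z^2G],
\end{equation}
which holds when the monomial $G\in A$ has top exponent in $z$.

Finally, let $A^+$ be the span of the monomials of $A$ other than $1$ and $x^\tau$. The $\h$-module generated by $x_1$ contains all the $\de_j\h$, hence the primitive monomials and the generators of $\h$. So this module is $A^+$, and $A^+=\{\h,A\}$.

\subsection{Proof of the Main Theorem \ref{K-main}}

We assume Proposition \ref{K-k} below. A subscript $-2$ denotes the classes supported on arguments of total degree $\equiv-2$.

\begin{proof}[Proof of Theorem \ref{K-main}]
We have $L_{\geq0}=\F t\ltimes\kk$, and $\ad t$ is the grading operator. Therefore
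$$H^j(L_{\geq0},\F_\chi)=H^j(\kk,\F)_{-2}\oplus\chi\wedge H^{j-1}(\kk,\F)_{-2}.$$
By Proposition \ref{K-k} and Lemma \ref{shapiro}, the classes listed in the theorem form a basis of $H^2(L,A_K)$. If $p\nmid m+2$, we are done. If $p\mid m+2$, the map $H^2(L,L)\to H^2(L,A_K)$ is injective because $L$ is perfect. It is surjective because every class is tangent to the deformation of $L$ constructed in Section 4.1.
\end{proof}

\subsection{Computation of $H^2(\kk,\F)_{-2}$}

\begin{pro}\label{K-k}
The $\overline D$, $D\in\D$, form a basis of $H^1(\kk,\F)_{-2}$. The $r$ cocycles $\overline{\Sq(\ad1)}$, $\overline{\Sq(\ad x_i)}$ and $\overline{\Sq(D)}$, $D\in\D$, form a basis of $H^2(\kk,\F)_{-2}$.
\end{pro}
\begin{proof}
The $r$ cocycles have distinct weights. Each is non-zero on one of the cycles
\begin{equation}\label{cycles}
x_i^{(\rho+1)}\wedge x_i^{((p-1)\rho)}x_{i'},\qquad t^{(\rho)}x\wedge t^{((p-1)\rho)}y+2x^{(2)}\wedge t^{(p\rho-1)}y^{(2)}.
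\end{equation}
So they are independent. Let $\psi$ be a balanced $2$-cocycle supported in total degree $\equiv-2$. We reduce it to zero by subtracting these cocycles and coboundaries.

\step{I} We can assume that $\psi(\g,\g)=0$.

The weights of $\psi|_\g$ have degree $\equiv2$. In Proposition \ref{H-g}(b) this leaves only the squares and, for $m\geq2$, the $\Omega_D$ with $D\in\E$. Let $(f,G)$ be the test pair of some $\mathsf O_{i,\rho}$. Then $\{f,G\}=0=G\,\delta f$. So $f$ commutes with the four entries on the right of \eqref{top}, for $e=0$ and $z$ in another plane. Hence $\psi(f,G)=0$, and the $\Omega_D$ do not occur.

\step{II} We can assume that $\spp$ is in the radical.

For $e\geq1$, put $a=e+1$ if $e\not\equiv-1$, and $a=2$ otherwise. Then $t^{(a)}\in\kk$ and
$$c_e:=2\binom ea-2(e+1)\binom e{a-1}\neq0.$$
If $g=x^{(c)}\in\g$ and $|c|\equiv-2e$, then $[t^{(a)},t^{(e+1-a)}g]=c_et^{(e)}g$. Put $\lambda(t^{(e)}g)=c_e^{-1}\psi(t^{(a)},t^{(e+1-a)}g)$, and let $\lambda$ vanish on the other monomials. Among the monomials involving $t$, a root vector $f\in\spp$ can pair only with these $t^{(e)}g$. Since $[f,t^{(a)}]=0$, rule \eqref{C} gives $\psi(f,-)=\lambda([f,-])$.

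\step{III} We can assume that $\h$ is in the radical.

Each $\kk_e$ is an $\h$-module, so the condition $\psi(\h,\kk_e)=0$ can be checked on the generators of $\h$. It holds for $e=0$ by Steps I and II, because $\psi$ is balanced. Assume it for $e-1$. Then $\psi_e(f,g)=\psi(f,t^{(e)}g)$ is a derivation form with $\spp$ in its radical.

Let $(f,G)$ be the test pair of $\mathsf S_{i,\rho}$ or $\mathsf O_{i,\rho}$, with $\rho>1$, and suppose that $(f,t^{(e)}G)$ has total degree $\equiv-2$. Put
$$v_j=\sum_{k<p}\frac{(-xy)^k}{k!}\,t^{(j-k)}.$$
Then $f=x^{(\rho+1)}$ commutes with $v_j$ and with $v_jG$. Since $\{xy,G\}=G$, we find that $[v_a,v_{e+1-a}G]\in c_et^{(e)}G+\kk_{e-1}$. So $\psi_e(f,G)=0$.

The coboundary of the functional dual to $t^{(e-1)}x^\tau$ vanishes on $\h\times\kk_{e-1}$ and on $\spp\times\kk$, and it contributes $\pm\Omega_\delta$ to $\psi_e$. Hence, by Lemma \ref{rel}, we can assume that $\psi_e=c\,\overline\Phi$. If $c\neq0$, then $e\equiv-2$, so $t^{(e+1)}\in\kk$. For cubic $f$ and $g$ the cocycle condition gives
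$$\psi(t^{(e+1)},\{f,g\})=2c\,\overline\Phi(f,g).$$
But the pairs $(x^3,y^3)$ and $(x^2y,xy^2)$ have brackets $9x^2y^2$ and $3x^2y^2$, while $\overline\Phi$ takes the values $36$ and $-12$ on them. So $c=0$.

The only remaining balanced values of the generators on $\kk_e$ are the $\psi(x^{(\rho+1)},t^{(e)}y)$. The coboundaries of the functionals dual to the $t^{(e)}x^{(\rho)}$ remove them.

\step{IV} Let $x=x_1$. For functions $a,b$ of $t$ without constant term, put $\beta(a,b)=\psi(ax,by)$. We can assume that $\beta(t^{(\rho)},-)=0$ for all $\rho$.

Let $c,d$ be functions of $t$. Invariance under $E$ gives $\psi(ax,cxy^{(2)})=0$. We also have $\psi(dx^{(2)},cy^{(2)})=0$. This is clear for $d=1$. If $d(0)=0$, then $dx^{(2)}=[x^{(3)},dy]+d'x^{(3)}y$, so
$$\psi(dx^{(2)},cy^{(2)})=-\psi(dy,cx^{(2)}y-c'x^{(3)}y^{(2)})+\psi(d'x^{(3)}y,cy^{(2)}).$$
Both terms vanish by invariance under $F$. The cocycle condition on $(ax,bx,cy^{(2)})$ now reads
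$$\beta(a,bc)=\beta(b,ac).$$
Let $a=t^{(\rho)}$ and let $g$ be a monomial. If $ag\neq0$, this relation shows that $\beta(a,g)$ depends only on $ag$. A coboundary removes all these values. If $ag=0$, it shows that $\beta(a,g)=0$ unless $g=t^{((p-1)\rho)}$. This last value is removed by $\overline{\Sq(\de_t^\rho)}$. Both modifications keep $\h$ in the radical.

\step{V} We can assume that all the $t^{(a)}x$, $a\geq1$, are in the radical.

We use induction on $a$. First, the inductive hypothesis implies that the radical contains $t^{(b)}A^+$ and $t^{(b-1)}x^\tau$ for $1\leq b<a$. Indeed, argue by induction on $b$. The action of $\h$ on $t^{(b)}x$ gives $t^{(b)}A^+$ modulo the line spanned by $t^{(b-1)}x^\tau$. It therefore gives the unbalanced monomials, and \eqref{top} gives that line.

If $t^{(a)}$ is not primitive, it is proportional to $t^{(b)}t^{(a-b)}$ for some $0<b<a$, and we use the bracket $[t^{(b)}x^{(2)},t^{(a-b)}y]$.

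Let $a=\rho$ and $u=\psi(t^{(\rho)}x,-)$. This functional kills $\kk_0$ and the image of $F^2$. It also kills $[f,\kk]$ for every $f\in\h$ not involving $y$. Suppose that $u\neq0$, let $e$ be minimal with $u(\kk_e)\neq0$, and let $u(t^{(e)}G)\neq0$ for $G=x^{(c)}y^{(k)}w$.

Taking $f=x^{(\rho'+1)}$, we see that $c=0$ or $k=q'-1$. Taking $f$ in the other variables, we see that $w=1$ or $w=w^\tau$. Using $X$ and $F^2$ as in Lemma \ref{rel}, we are left with $G=y^{(k)}$, $k\equiv1$, and $G=\de_xx^\tau$.

In the first case, invariance under $F$ gives $\psi(t^{(\rho)}y,t^{(e)}xy^{(k-1)})\neq0$. The same analysis applied to $t^{(\rho)}y$ forces $k=1$, which is excluded by Step IV. So $G=\de_xx^\tau$. If $e<q_n-1$, then $[x^{(3)},t^{(e+1)}\de_x^4x^\tau]$ equals $4t^{(e)}G$ modulo the image of $E$, a contradiction. Therefore
$$u(g)=c_0\int xg\quad\text{with }c_0\neq0,$$
and the condition on degrees gives $\rho\equiv m+2$.

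If $\rho=1$, then $p\nmid m+2$, and the coboundary \eqref{Kint} removes $u$ without affecting the previous steps. If $\rho>1$, both $f=tx-x^2y$ and $[f,t^{(\rho)}x]$ are in the radical, so $u$ kills $[f,\kk]$. But
$$\int x[f,g]=-(2m+6)\int x^2g,$$
and this is not identically zero because $p\mid m+2$. So $u=0$.

\step{VI} Conclusion.

The brackets $[t^{(b)}x,t^{(a-b)}y]$ give the non-primitive powers of $t$. If the top monomial of $A_K$ belongs to $L$, it is obtained from \eqref{Kint}. So $\h$ and the $t^{(a)}x$ generate the span of all non-primitive monomials of $\kk$. This span is therefore $[\kk,\kk]$, which proves the assertion on $H^1$. It also lies in the radical of $\psi$. A pair of primitive monomials of $\kk$ has total degree $\equiv-4$, so $\psi=0$.
\end{proof}

\section{Miniversal deformations}

In this section $A=A(n;N)$ in both cases. We write $\m$ for the maximal ideal of the base ring, and all modules are $\m$-adically completed. The parameters are given the weights that make the formulas homogeneous, and all choices are made homogeneously.

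\subsection{The Contact family}

We first deform the commutative algebra $A$. Take $r$ variables $s_{ik}$, $0\leq k<N_i$, and $n(r-n)$ variables $c_{iD}$, $D\in\D$. Over $\F[[s,c]]$, let $A_s$ be the algebra with generators $y_{ik}$, lifting $x_i^{(p^k)}$, and relations $y_{ik}^p=s_{ik}$. We write $x_i=y_{i0}$. Let $B$ be the divided power algebra over $A_s$ in variables $z_1,\dots,z_n$. Define commuting derivations $\de_i$ of $B$, acting only on the generators with index $i$, by
$$\de_iy_{ik}=(-1)^k\prod_{l<k}y_{il}^{p-1},\qquad\de_iz_i^{(a)}=(-1)^{N_i}z_i^{(a-1)}\prod_{l<N_i}y_{il}^{p-1}.$$
Modulo $\m$, $B$ is the full divided power algebra in $x_1,\dots,x_n$, with $z_i=x_i^{(q_i)}$.

The derivations $d_i=\de/\de z_i-\sum_Dc_{iD}D$ commute with each other, with the $\de_j$, and with multiplication by the $x_j$. Put $d=\sum dz_i\,d_i$. The complex $(B\otimes\Lambda(dz),d)$ is exact in positive degrees, since this holds modulo $\m$. So $P^0=\ker d|_B$ is a deformation of the algebra $A$.

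In the same way, the de Rham complex of $B$ with respect to the $\de_i$ resolves the base ring, on which the $d_i$ act as zero. The double complex shows that the de Rham cohomology of $P^0$ is $\Lambda(dz)$. In particular $P^0/\sum\de_iP^0$ is free of rank one. So $\int$ deforms to a functional on $P^0$ that kills all the $\de_iP^0$.

Let $n=2m+1$. Adjoin $r-n$ further variables $v_D$, and give $P^0$ the contact bracket with $\delta$ replaced by $\delta_v=\delta+\sum v_DD$. The Jacobi identity still holds. Indeed, its proof uses only that $2-\delta_v$ is a derivation of the product, and that $\delta_v$ is a derivation of $\{\,,\}$ commuting with $\de_t$. Formula \eqref{Kint} also still holds. So $P^0$, or $\ker\int$ if $p\mid m+2$, is a deformation of $K(n;N)$ over $\F[[s,c,v]]$.

We compute its tangent map to $H^2(L,A_K)$. The variable $v_D$ gives $D\cup\de_t$. To first order in $c$, the element $f$ lifts to $f+\sum c_{iD}z_iDf$, so $c_{iD}$ gives $\eta_i\cup D$. These classes vanish on the cycles \eqref{cycles}. The relation $y_{ik}^p=s_{ik}$ shows that the class of $s_{ik}$ is non-zero on the cycle with index $i$ and $\rho=p^k$. It vanishes on the other cycles, which have different weights.

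So the tangent map is bijective onto $H^2(L,A_K)$. This completes the proof of Theorem \ref{K-main}. Since the base is smooth, it also proves Theorem \ref{V-main}(a) for $K(n;N)$.

\subsection{The Hamiltonian family}

Let $n=2m$. Adjoin to $s$ and $c$ a variable $u$ and the entries of two generic skew matrices, $(\nu_{DD'})$ indexed by $\D$ and $(b_{ij})$ of size $n$. Let $S$ be the resulting power series ring, in $\binom{r+1}2+1$ variables, and let $S_1=S/(u^{\bp})$. We work over $S_1$. Put
$$\Pi=\pi+\sum\nu_{DD'}D\otimes D',\qquad\operatorname{sh}(T)=\sum_{k<\bp}\frac{u^kT^{2k+1}}{(2k+1)!}.$$
Let $[\,,]$ be $\operatorname{sh}(\Pi)$ followed by multiplication. This is the Moyal bracket, with $u=h^2$. It is a Lie bracket on $B$, because the Jacobi identity for $\sinh(hT)/h$ has denominators prime to $p$ modulo $u^{\bp}$.

Choose a contracting homotopy $k$ for $d$, with $k(dz_idz_j)\equiv z_idz_j$ modulo $\m$ for $i<j$. Put $\mathbf b=\sum_{i<j}b_{ij}dz_idz_j$, and define $\gamma=\sum H_idz_i$ recursively by
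$$\gamma=k\big(\mathbf b-\tfrac12[\gamma,\gamma]\big).$$
The form $C=d\gamma+\frac12[\gamma,\gamma]-\mathbf b$ satisfies $C=k[C,\gamma]$, so it is zero. Since $\mathbf b$ is central, $\nabla=d+\ad\gamma$ is a differential. It is exact in positive degrees. Hence
$$P=\ker\nabla|_B$$
is a deformation of the Lie algebra $A$, with centre $S_1\cdot1$. Choose lifts $Z_j$ of the $z_j$ with $\nabla Z_j=dz_j$. Then $\widetilde P=P\oplus\bigoplus S_1Z_j$ is a Lie algebra, and $[\widetilde P,\widetilde P]\subset P$.

To first order in $b$, the element $f$ lifts to $f-\sum_{i<j}b_{ij}z_j\eta_i(f)$. So the tangent classes of $b_{ij}$, $c_{iD}$, $\nu_{DD'}$ and $u$ are
\begin{equation}\label{KS}
-\eta_i\cup\eta_j,\qquad\eta_i\cup D,\qquad D\cup D',\qquad\Phi/6.
\end{equation}
As in Section 4.1, the tests $\mathsf S$ show that the class of $s_{ik}$ involves $\Sq(\de_i^{p^k})$ and no other square.

To pass from $P$ to a deformation of $L$ we need a trace, and we need to know its value at $1$.

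\begin{lem}\label{trace}
There is a functional $\Tr:P\to S_1$ that lifts $\int$ and kills $[\widetilde P,P]$.
\end{lem}
\begin{proof}
We use the integrals of \cite{FFS}. Let $\phi$ be the $1$-periodic function equal to $1-2t$ on $(0,1)$. For variables $T_{ij}=-T_{ji}$, $0\leq i,j\leq k$, put
$$F_k=\int_{(\mathbb R/\mathbb Z)^{k+1}}\exp\Big(h\sum_{i<j}T_{ij}\,\phi(t_i-t_j)\Big)dt\ \in\ \mathbb Q[T_{ij}][[u]].$$
The function $\phi$ has slope $-2$ and jumps from $-1$ to $1$. Integrating the derivative with respect to $t_i$, we get
\begin{equation}\label{rec}
\Big(\sum_{j\neq i}T_{ij}\Big)F_k=\sum_{j\neq i}\frac{\sinh(hT_{ij})}{h}\,F_{k-1}^{(ij)}.
\end{equation}
Here $(ij)$ means that the indices $i,j$ are merged, with variables $T_{il}+T_{jl}$. We have $F_0=1$. By Gauss's lemma and induction, \eqref{rec} shows that $F_k$ is $p$-integral modulo $u^{\bp}$.

Let $\mathfrak a$ be the free module on the $\de_i$ and the elements of $\D$. For $f\in B$, let $V_f\in B\otimes\mathfrak a$ be obtained by applying the first factor of $\Pi$ to $f$. Let $T_{ij}$ act as $\Pi$ on the factors $i,j$ of a tensor product, and define
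$$\Psi(f_0\otimes f_1\wedge\dots\wedge f_k)=\operatorname{mult}\circ F_k\,(f_0\otimes V_{f_1}\wedge\dots\wedge V_{f_k}).$$
This maps the homology complex $B\otimes\Lambda(B/S_1)$ of the Lie algebra $B/S_1$ to the Koszul complex $B\otimes\Lambda\mathfrak a$. It is a chain map: comparing the coefficients of the wedge product that omits $V_{f_i}$ gives exactly \eqref{rec}. It also commutes with the $d_i$.

Tensor both complexes with $\Lambda(dz)$ and add $d$ to the differentials. The target is then quasi-isomorphic to $P^0\otimes\Lambda\mathfrak a$. So its homology in degree zero is $P^0/\sum\de_iP^0\cong S_1$.

In the source, the element $e^\gamma=\prod_i(1+H_idz_i)$ is a cycle, because $\gamma$ satisfies the Maurer--Cartan equation modulo constants. For $a\in P$, the element $a\otimes e^\gamma$ is also a cycle. We let $\Tr(a)$ be the class of $\Psi(a\otimes e^\gamma)$. If $g\in\widetilde P$, then $\nabla g$ is constant, so $[g,a]\otimes e^\gamma$ is, up to sign, the boundary of $a\otimes g\wedge e^\gamma$.
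\end{proof}

By Nakayama's lemma $P/[P,P]$ is cyclic. So $\Tr$ is unique up to a unit, and this remains true after any base change.

\begin{lem}\label{pf}
There is a change of the variables $b_{ij}$ after which $\Tr(1)$ is a unit times $\Pf(b)$. If $N=\underline1$, it preserves the ideal $(b)$ generated by the $b_{ij}$.
\end{lem}
\begin{proof}
Put $f=\Tr(1)$. Set all the variables to zero except the $b_{ii'}$. Then $\gamma=\sum_{i\leq m}b_{ii'}z_idz_{i'}$, and $P$ is a tensor product of $m$ Poisson algebras. In the $i$-th factor, $[x,y]=1\pm b_{ii'}x^{(q-1)}y^{(q'-1)}$ to first order. So $f$ specializes to a unit times $\prod b_{ii'}$. Hence $f\notin\m^{m+1}$, and $f$ is not a zero divisor in $S_1$.

Choose $\tilde x_j\in P$ congruent to $x_j$ modulo $(b)$. By Proposition \ref{der}, the derivations of the Lie algebra $A$ that kill $1$ are spanned by $\ad A$, $\E$ and $a\mapsto(\int a)\cdot1$. All these lift to $P$. So the derivations of $P$ that kill $1$ are spanned by $\ad\widetilde P$, by the $(\ad\tilde x_{j'})^\rho$ with $1<\rho<q_j$, and by $a\mapsto\Tr(a)\cdot1$.

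Consequently, adding to $(\ad\tilde x_{i'})^{q_i}$ a combination of the $(\ad\tilde x_{j'})^\rho$ with coefficients in $\m$, we obtain a derivation $Q_i$ of $\widetilde P$ such that
$$(Q_i-\ad g_i)|_P\in S_1\Tr\qquad\text{for some }g_i\in\sum_jM_{ij}Z_j+P.$$
The element $(Q_i-\ad g_i)Z_k$ belongs to $P$, and it commutes with $P$ by Lemma \ref{trace}. So it is a constant $U_{ik}$. The matrix $U$ is invertible, because $\de_i^{q_i}z_k=\delta_{ik}$ modulo $\m$. We take traces and use $Q_iZ_k\in[P,P]$. This gives
\begin{equation}\label{mf}
b'\,T=-f\cdot\mathrm{Id},\qquad\text{where }b'=U^{-1}M,\quad T_{jk}=\Tr[Z_j,Z_k].
\end{equation}
Since $T$ is skew and $f$ is not a zero divisor, $b'$ is skew.

Work to first order in $b$, with the other variables equal to zero. By \eqref{KS},
$$\ad\tilde x_{i'}=-\sigma(i)\Big(\de_i+x_i^{(q_i-1)}\sum_jb_{ij}\eta_j\Big).$$
Since $\de_i$ commutes with $\eta_j$ for $j\neq i$, we get
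\begin{equation}\label{power}
(\ad\tilde x_{i'})^{q_i}=-\sigma(i)\sum_jb_{ij}\eta_j.
\end{equation}
Thus $b'=b$ to this order, and the $b'_{ij}$ can replace the $b_{ij}$ as variables. If $N=\underline1$, then $Q_i|_P=\mp\de_i^p=0$ modulo $(b)$, so $(b')=(b)$.

Multiply \eqref{mf} by the Pfaffian adjugate of $b'$. We see that $\Pf(b')$ divides the product of $f$ with each submaximal Pfaffian. The generic Pfaffian is irreducible, so these are not zero divisors modulo $\Pf(b')$. Hence $\Pf(b')$ divides $f$, and the quotient is a unit because $f\notin\m^{m+1}$.
\end{proof}

\subsection{Proof of the Main Theorem \ref{V-main}}

We use the variables of Lemma \ref{pf}. Then $\ker\Tr/\langle1\rangle$ is a deformation of $L=H(n;N)$ over $S/(\Pf(b),u^{\bp})$.

For $N=\underline1$ this family can be enlarged. Put
\begin{equation}\label{weyl}
f\star g=\operatorname{mult}\circ\prod_{i=1}^n\sum_{k<p}\frac{(h\sigma(i)\de_i\otimes\de_{i'})^k}{k!}\,(f\otimes g),\qquad[f,g]_\star=\frac{f\star g-g\star f}{2h}.
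\end{equation}
The product is associative on $A_s$, because $\de_i^p=0$. The bracket depends only on $u=h^2$, is killed by $\int$, and agrees with the Moyal bracket modulo $u^{\bp}$. So it gives a deformation of $L$ over $S/(b)=\F[[s,u]]$, which coincides with the previous one over $S/(b,u^{\bp})$. We glue the two.

In all cases we obtain a deformation over $S/I$, where
$$I=(\Pf(b))+u^{\bp}(b)\ \text{ if }N=\underline1,\qquad I=(\Pf(b),u^{\bp})\ \text{ if }N\neq\underline1.$$

\begin{proof}[Proof of Theorem \ref{V-main}]
The Contact algebras were treated in Section 4.1. By \eqref{KS} and Theorem \ref{H-main}, the tangent map of the family over $S/I$ is bijective if $n\geq4$ or $N=\underline1$. For $H(2;\underline1)$ the base is $\F[[s_{10},s_{20},u]]$, which proves (a). Part (c) follows from Lemma \ref{obs}(b) below.

Let $n\geq4$, so that $I\subset\m^2$. The miniversal ring surjects onto $S/I$. If the kernel were non-zero, the family would extend to $S/I'$ for an ideal $I'\supset\m I$ of codimension one in $I$. So it suffices to show that the obstruction map $(I/\m I)^*\to H^3(L,L)$ is injective.

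Consider first the generator $\Pf(b)$, or equivalently $f=\Tr(1)$. Modulo $\m f$, the Lie algebra $\ker\Tr$ contains the element $1-fx^\tau$, which acts as $-f\ad x^\tau$. Project the bracket along this element. The Jacobiator of the resulting bracket on $L$ is $\pm f\,o$, where
$$o(g_1,g_2,g_3)=\sum_{\rm cyclic}\Sigma(g_1,g_2)\{x^\tau,g_3\}.$$
The functional $\varphi\mapsto\int\varphi(x_1,x_{1'},x_2)\,x_{2'}$ vanishes on coboundaries, because the four elements commute in $L$. Its value on $o$ is $1$. So $o$ is a non-zero class, of degree $4-|\tau|$.

The classes attached to the other generators have degree $2p+2$ if $N\neq\underline1$, and degree $4$ if $N=\underline1$. They can therefore be treated separately. For $N\neq\underline1$, the class attached to $u^{\bp}$ is non-zero by Lemma \ref{obs}(b).

Let $N=\underline1$, and suppose that the classes attached to the $u^{\bp}b_{ij}$ satisfy a linear relation, given by a skew matrix $a\neq0$. Put $s=0$ and $b=\varepsilon a$. The resulting family extends to $\F[u,\varepsilon]/(u^{\bp+1},\varepsilon^2)$. Modulo $\varepsilon$ it is given by \eqref{weyl}, where $(\ad x_{i'})^p=0$. So in the extended family $(\ad\tilde x_{i'})^p=\varepsilon D$, where $D$ is a derivation of $[\,,]_\star$ modulo $u^{\bp+1}$. By \eqref{power}, $D$ lifts $\pm\sum_ja_{ij}\eta_j$. Taking homogeneous components, we see that some $\eta_j$ lifts. This contradicts Lemma \ref{obs}(a).
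\end{proof}

\begin{lem}\label{obs}
\begin{itemize}
\item[(a)] If $N=\underline1$, no $\eta_j$ lifts to a derivation of $[\,,]_\star$ on $L[u]/(u^{\bp+1})$.
\item[(b)] If $N\neq\underline1$, the Moyal deformation of $L$ over $\F[u]/(u^{\bp})$ does not extend to $\F[u]/(u^{\bp+1})$.
\end{itemize}
\end{lem}
\begin{proof}
Formula \eqref{weyl} defines a skew bracket on the full divided power algebra. Modulo $u^{\bp+1}$ its Jacobiator is $u^{\bp}J$, where $J$ has weight $(p+1)\varpi$ and vanishes on $A(n;\underline1)$. Put $g_1=y^{(2)}$ and $g_2=xy^{(p-1)}$. We have $[g_1,-]_\star=\{g_1,-\}$ and $\{g_1,g_2\}=0$. The constant term of $[x^{(p-1)}y,g_2]_\star$ is $u^{\bp}$. Therefore
\begin{equation}\label{J}
J(x^{(p)},g_1,g_2)(0)=\pm1.
\end{equation}

(a) Let $x=x_j$. The operator $D_0=[x^{(p)},-]_\star$ acts on $L[u]$, lifts $\eta_j$, and is a derivation modulo $u^{\bp}$. Its defect at order $u^{\bp}$ is the cocycle $J(x^{(p)},-,-)$. By \eqref{J} this cocycle has $\mathsf S_{j',1}\neq0$, so its class in $H^2(L,A/\F)$ is non-zero.

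Suppose that a lift $D$ exists. We may take it homogeneous. If $D-D_0=u^kD'+\cdots$ with $0<k<\bp$, then $D'$ is a derivation of $L$ of weight $(2k+1)\varpi-p\ep_j$. It is inner by Proposition \ref{der}, so we can remove it. We arrive at $D=D_0$ modulo $u^{\bp}$. Then the defect is a coboundary, a contradiction.

(b) We first check that $H^3(L,\F)$ has no class of degree $2p+2$. By Step II of Section 2.2, its degrees are of the form $|\tau|+e$, where $e=2$ or $e$ is a degree occurring in $H^2(L,L)$. We use Theorem \ref{H-main}.
\begin{itemize}
\item For $n\geq6$ we have $|\tau|+e\geq(n-2)(p-1)+2>2p+2$.
\item For $n=4$ we would need $e\equiv6$. This happens only for $\Phi$, and $|\tau|+6>2p+2$.
\item For $n=2$ we would need $e\equiv4$, which does not happen.
\end{itemize}

Suppose that the deformation extends. Then $J$ is a coboundary in $A/\F$. By what we have just checked, $J$ is the coboundary of some $\varphi\in C^2(L,A)$ of weight $p\varpi$. On $\g'=H(n;\underline1)_{\geq0}$, the form $\overline\varphi$ is a cocycle. It is a coboundary there, because the weight $p\varpi$ does not occur in Proposition \ref{H-g}(b) for $N=\underline1$.

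Choose a variable $x$ of height at least $2$. The elements $g_1$, $g_2$ and their brackets with $x^{(p)}$ lie in $\g'$, and $\{g_1,g_2\}=0$. So the coboundary of $\overline\varphi$ at $(x^{(p)},g_1,g_2)$ involves only values of $\overline\varphi$ on $\g'$, and it vanishes by the Jacobi identity. This contradicts \eqref{J}.
\end{proof}

\end{document}
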